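# Regular Lattice Decoding in MIMO Fading Channels: A Capacity Formula for Fast Fading and Uncomputability for Slow Fading

Claude

*Autonomous unpublished manuscript*

**Abstract.** A regular lattice decoder searches the entire lattice, with no MMSE estimation and no regard for the shaping region. It is known to attain the optimal diversity-multiplexing tradeoff when the lattice dimension is chosen properly. This paper asks which rates it can support. In the first part we bound the rate of an arbitrary lattice code, for all channel realizations at once, through a single matrix attached to the lattice. In the second part we show that for i.i.d. fading the resulting bound is attained. This gives a single-letter capacity formula for any number of antennas and any SNR. For quasi-static fading we prove that no such formula exists: the capacity is not computable, even with two receive antennas and finitely many rational channel matrices. It is also undecidable whether the gap to the Shannon capacity vanishes at high SNR.

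## I. Introduction

One attraction of a lattice code is that the receiver can ignore the boundary of the codebook and look for the nearest point of the infinite lattice. This is called *regular*, or naive, lattice decoding. On the Gaussian channel it supports the rate $\frac12\log\mathsf{SNR}$ [2], [3]. Erez and Zamir [4] reached the Shannon capacity by adding minimum mean square error (MMSE) scaling, which makes use of the power constraint.

For multiple-input multiple-output (MIMO) fading channels, El Gamal, Caire and Damen [6] showed that MMSE estimation followed by lattice decoding attains the diversity-multiplexing tradeoff (DMT) of Zheng and Tse [5]. Without the MMSE step, full-dimensional lattices are suboptimal [7]. Yona and Feder [1] removed this obstacle by placing the lattice in a suitable subspace. They concluded that, as far as the DMT is concerned, dimension reduction can replace MMSE estimation.

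The DMT does not see constant gaps in rate. For ergodic fading, Luzzi and Vehkalahti [8] came within a constant gap of capacity using regular lattice decoding, and Hindy and Nosratinia [9] obtained related rates with an MMSE receiver. These are achievability results, and to our knowledge no matching converse has appeared. The sphere packing bound of [10], [1] limits the *density* of a lattice. It does not limit the number of lattice points inside the shaping region, which may be much larger if the lattice has dense sublattices.

In this work we study the capacity of regular lattice decoding, optimized over all lattices, dimensions and shaping regions. The answer depends sharply on the fading model.

For fast fading with channel matrix $H$ and power $P$, we prove that the capacity equals

$$
\frac12\inf_{t>0}\Big\{\frac{P}{et}+\sup_{0\preceq Q\preceq I}\mathbb E\log\det\big(I-Q+t\,Q^{1/2}H^\top HQ^{1/2}\big)\Big\}. \tag{1}
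$$

This is the counterpart of Telatar's formula [11]. It is attained by a random lattice inside a random subspace, so dimension reduction is indeed the optimal strategy.

For slow, or quasi-static, fading we prove that no algorithm computes the capacity. We first show that a natural upper bound is attained exactly when the channel has an approximate orthogonal design. We then show that such designs can encode nonlocal games, and apply the theorem $\mathrm{MIP}^*=\mathrm{RE}$ of Ji, Natarajan, Vidick, Wright and Yuen [12]. Undecidability is known for channels with memory [14] and for network coding [15]. Here it arises on a point-to-point Gaussian channel whose Shannon capacity is a convex program.

The upper bounds rest on two lemmas. The first concerns one fixed channel and serves here as a tool. It is in the spirit of Samorodnitsky's inequality for binary codes [17]. The second transfers information from one channel matrix to another, and iterates the doubling argument of Regev and Stephens-Davidowitz [16].

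The paper is organized as follows. Section II gives the definitions. Section III derives the upper bounds, and Section IV attains them. Section V proves uncomputability. Section VI discusses the results and what remains open.

## II. Basic Definitions

We use real signals and natural logarithms. The channel is

$$
y_i=H_ix_i+w_i,\qquad i=1,\dots,T,
$$

where $H_i\in\mathbb R^{N\times M}$ is known only to the receiver, and the $w_i\sim\mathcal N(0,I_N)$ are independent. We write $n=MT$ and $H_{\rm ex}=\mathrm{diag}(H_1,\dots,H_T)$. A complex channel with unit noise variance and power $\rho$ is a real channel with twice as many antennas and power $P=2\rho$. Block fading is covered by treating each block as one channel use.

We consider two fading models.

- In *fast fading* the $H_i$ are i.i.d. copies of $H$. We assume $\Pr(H\ne0)>0$ and $\mathbb E\log^2(1+\|H\|)<\infty$.
- In *slow fading* all the $H_i$ equal one matrix, drawn from a finite set $\mathcal H=\{H^{(1)},\dots,H^{(J)}\}$ whose elements have positive probability. After reordering coordinates, $H_{\rm ex}=H^{(j)}\otimes I_T$.

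A *lattice code* consists of a lattice $\Lambda\subset\mathbb R^n$ of any rank, and a finite subset $\mathcal C$ of a translate of $\Lambda$ with average energy at most $TP$. Its rate is $\frac1T\log|\mathcal C|$. The regular lattice decoder searches the whole translate. For a channel matrix $G$ it succeeds with probability

$$
P_c(G)=\Pr\big(\|w\|<\|w-Gx\|\ \text{ for all }x\in\Lambda\setminus\{0\}\big).
$$

A rate is *achievable* if there are codes of at least that rate, with $T\to\infty$, for which $\mathbb EP_c(H_{\rm ex})\to1$. The suprema of the achievable rates in the two models are denoted by $C_{\rm fast}(P)$ and $C_{\rm slow}(P)$.

For a positive semidefinite matrix $A$ define

$$
\Theta(A)=\sum_{x\in\Lambda}e^{-x^\top Ax/2}.
$$

By Poisson summation, translating $\Lambda$ cannot increase $\Theta(I/s)$. Together with Jensen's inequality this gives

$$
\log|\mathcal C|\le\frac{TP}{2s}+\log\Theta(I/s)\qquad\text{for all }s>0. \tag{2}
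$$

Poisson summation also gives

$$
\Theta(I/s')\le(s'/s)^{\operatorname{rank}\Lambda/2}\,\Theta(I/s)\qquad\text{for }s'\ge s. \tag{3}
$$

For sequences of matrices indexed by $T\to\infty$, with bounded operator norms, we write $X\approx Y$ if $\|X-Y\|_F=o(\sqrt T)$. This relation respects sums, products and transposes. For square $X$, the relations $XX^\top\approx I$ and $X^\top X\approx I$ are equivalent.

We call $\mathcal H$ *normalized* if $N\le M$ and $\frac1J\sum_jH^{(j)\top}H^{(j)}\preceq I$. An *approximate design* for $\mathcal H$ is a sequence of $MT\times NT$ matrices $U$, with bounded norms and $T\to\infty$, such that

$$
U^\top U\approx I,\qquad G_jG_j^\top\approx I\quad\text{for all }j,\qquad\text{where }G_j=(H^{(j)}\otimes I_T)U. \tag{4}
$$

If (4) holds with equality for one $T$, we call $U$ an *exact design*. The matrices $U\otimes I_m$ then form an approximate design.

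## III. Upper Bound on the Rate

Theorem 1 bounds $\Theta(I/s)$ for each channel realization. Theorems 2 and 3 treat the two fading models. We begin with the two lemmas, and write $\eta(p)=\log(2/p)+\sqrt{2n/p}$.

**Lemma 1.** *If $P_c(G)>0$, then $G$ is injective on the span of $\Lambda$, and*

$$
\log\Theta(G^\top G/e)\le\eta\big(P_c(G)\big).
$$

*Proof.* See Appendix A. ∎

**Lemma 2.** *Let $A\succ0$, and let $\Sigma$ be the covariance of the distribution on $\Lambda$ proportional to $e^{-x^\top Ax/2}$. Then $\Sigma\preceq A^{-1}$. Moreover, if $A'\succeq0$ and $\Theta(A')<\infty$, then $I+\Sigma^{1/2}(A'-A)\Sigma^{1/2}\succ0$ and*

$$
\log\Theta(A)\le\log\Theta(A')+\tfrac12\log\det\big(I+\Sigma^{1/2}(A'-A)\Sigma^{1/2}\big).
$$

*Proof.* See Appendix B. ∎

It is essential below that $A'-A$ may be indefinite.

**Theorem 1.** *For every lattice $\Lambda\subset\mathbb R^n$ and every $s>0$ there is a matrix $0\preceq Q\preceq I$ such that, for every $G$ with $P_c(G)>0$,*

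$$
\log\Theta(I/s)\le\tfrac12\log\det\Big(I-Q+\frac se\,Q^{1/2}G^\top GQ^{1/2}\Big)+\eta\big(P_c(G)\big).
$$

*Proof.* Apply Lemma 2 with $A=I/s$ and $A'=G^\top G/e$, put $Q=\Sigma/s$, and use Lemma 1. ∎

The matrix $Q$ does not depend on the channel. It plays the role of the projection onto the subspace that the lattice occupies.

For fast fading define

$$
\psi_Q(t)=\mathbb E\log\det\big(I-Q+tQ^{1/2}H^\top HQ^{1/2}\big),\qquad\Psi(t)=\sup_{0\preceq Q\preceq I_M}\psi_Q(t).
$$

Note that $\Psi(ct)\le\Psi(t)+M\log c$ for $c\ge1$.

**Theorem 2.** *For every $t>0$, $C_{\rm fast}(P)\le\frac12\big[P/(et)+\Psi(t)\big]$. The bound holds even if $\mathbb EP_c(H_{\rm ex})$ is only required to stay bounded away from zero.*

*Proof.* Put $s=et$ and fix $0<\delta<1$. We introduce the channel one use at a time. Let $A_i$ be block diagonal, with $m$-th block $H_m^\top H_m/e+\delta I/s$ for $m\le i$ and $I/s$ for $m>i$. Then $A_0=I/s$ and $A_T\succeq H_{\rm ex}^\top H_{\rm ex}/e$.

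Apply Lemma 2 with $A=A_{i-1}$ and $A'=A_i$, and let $sQ_i$ be the $i$-th diagonal block of $\Sigma$. Then $0\preceq Q_i\preceq I$, and $Q_i$ depends only on $H_1,\dots,H_{i-1}$. Since $A_i-A_{i-1}$ is supported on block $i$,

$$
\log\frac{\Theta(A_{i-1})}{\Theta(A_i)}\le\frac{\xi_i}2,\qquad
\xi_i=\log\det\big(I-(1-\delta)Q_i+tQ_i^{1/2}H_i^\top H_iQ_i^{1/2}\big).
$$

We have $M\log\delta\le\xi_i\le M\log(1+t\|H_i\|^2)$, so the $\xi_i$ have uniformly bounded second moments. Also

$$
\mathbb E[\xi_i\mid H_1,\dots,H_{i-1}]=\psi_{(1-\delta)Q_i}\Big(\frac t{1-\delta}\Big)\le\Psi(t)-M\log(1-\delta).
$$

Chebyshev's inequality for martingales shows that, with probability tending to one,

$$
\frac1T\sum_i\xi_i\le\Psi(t)-M\log(1-\delta)+\delta. \tag{5}
$$

If $\mathbb EP_c(H_{\rm ex})\ge2\epsilon$, then $P_c(H_{\rm ex})\ge\epsilon$ with probability at least $\epsilon$. For large $T$, some realization therefore satisfies both this and (5). For that realization Lemma 1 gives $\log\Theta(A_T)\le\eta(\epsilon)=O(\sqrt T)$. Summing over $i$, using (2), and letting $\delta\to0$ completes the proof. ∎

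**Theorem 3.** *Let $\mathcal H$ be normalized. Then*

$$
C_{\rm slow}(P)\le\frac N2\log\frac PN\qquad\text{for }P\ge eN.
$$

*If $\mathcal H$ has no approximate design, there is $\delta>0$ such that*

$$
C_{\rm slow}(P)\le\frac N2\log\frac PN-\delta\qquad\text{for all }P\ge2eN.
$$

*Proof.* Consider codes whose success probability is bounded away from zero in every state. Fix $\theta\ge1$, and take $Q$ from Theorem 1 with $s=e\theta$. Put

$$
F_j=(H^{(j)}\otimes I_T)Q^{1/2},\qquad Y_j=I-Q+\theta F_j^\top F_j\succ0 .
$$

Let $\Pi_j$ be an orthogonal projection of rank $NT$ with $F_j\Pi_j=F_j$. Put $R_j=I+(\theta-1)\Pi_j$ and $Z_j=R_j^{-1/2}Y_jR_j^{-1/2}$. Since $R_j^{-1}=I-(1-1/\theta)\Pi_j$, computing $\operatorname{tr}Z_j$ gives the identity

$$
\log\det Y_j=NT\log\theta+\operatorname{tr}F_j^\top F_j-\operatorname{tr}Q-D_j, \tag{6}
$$

where

$$
D_j=(1-1/\theta)\operatorname{tr}\Pi_j(I-Q)+\big[\operatorname{tr}(Z_j-I)-\log\det Z_j\big].
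$$

Both terms of $D_j$ are nonnegative. By normalization, the average of $\operatorname{tr}F_j^\top F_j$ over $j$ is at most $\operatorname{tr}Q$. Averaging Theorem 1 over the states therefore gives

$$
2\log\Theta\big(I/(e\theta)\big)\le NT\log\theta-\frac1J\sum_jD_j+O(\sqrt T). \tag{7}
$$

The first claim follows from (2) and (7) with $\theta=P/(eN)$.

Now take $\theta=2$. Suppose that $\sum_jD_j=o(T)$ along some sequence of choices of $T$, $Q$ and $\Pi_j$. We construct an approximate design.

The first term of $D_j$ gives $(I-Q)\Pi_j\approx0$. The $Z_j$ have bounded norms, so the second term gives $Z_j\approx I$, that is, $Y_j\approx I+\Pi_j$. Multiplying by $\Pi_j$ we get $F_j^\top F_j\approx\Pi_j$. It follows that

$$
Q=I-Y_j+2F_j^\top F_j\approx\Pi_j\qquad\text{for every }j.
$$

Since $\Pi_j$ has rank $NT$, we also get $F_jF_j^\top\approx I$. Put $U=Q^{1/2}F_1^\top$. Then $U^\top U=F_1QF_1^\top\approx I$. Moreover $G_j=F_jF_1^\top$ satisfies

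$$
G_jG_j^\top\approx F_j\Pi_1F_j^\top\approx F_j\Pi_jF_j^\top\approx I.
$$

Thus $U$ is an approximate design.

If there is no approximate design, there is consequently a $\delta>0$ with $\frac1J\sum_jD_j\ge2\delta T$ for all large $T$ and all lattices. By Lemma 1, $\operatorname{rank}\Lambda\le NT$. For $P\ge2eN$ we use (3) to pass from $s=2e$ to $s'=P/N$. Then (2) and (7) bound the rate by

$$
\frac N2+\frac N2\log2-\delta+\frac N2\log\frac P{2eN}+o(1)=\frac N2\log\frac PN-\delta+o(1).\qquad∎
$$

## IV. Attaining the Best Rate

Subsection A describes the scheme, a random lattice in a subspace. Subsection B evaluates the channel seen by a random subspace. Subsections C and D match the bounds of Section III.

### A. The Transmission Scheme

The following is the standard averaging argument of [3], [10].

**Lemma 3.** *Let $E\subset\mathbb R^{MT}$ be subspaces of dimension $k$, with $k/T\to\kappa>0$. Let the columns of $V$ be an orthonormal basis of $E$. Suppose that*

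$$
\log\det(V^\top H_{\rm ex}^\top H_{\rm ex}V)\ge T\Delta
$$

*with probability tending to one. Then every rate $R<\frac12[\Delta+\kappa\log(P/\kappa)]$ is achievable.*

*Proof.* Let $\mathcal B$ be the ball of radius $\sqrt{TP}$ in $E$, and let $\beta=e^{TR}/\operatorname{vol}\mathcal B$. By the Minkowski–Hlawka–Siegel theorem [18], there is a random lattice in $E$ of density $\beta$ whose expected number of nonzero points in any bounded measurable set is $\beta$ times its volume. Every such lattice has a translate with at least $e^{TR}$ points in $\mathcal B$.

Suppose that the determinant bound holds, and let $\tilde w$ be the projection of the noise onto $H_{\rm ex}E$. With probability tending to one, $\|\tilde w\|^2\le k(1+\epsilon)$. An error then requires a nonzero $x\in\Lambda$ with $\|H_{\rm ex}x-\tilde w\|^2\le k(1+\epsilon)$. The expected number of such points is at most

$$
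e^{TR}\Big(\frac{k(1+\epsilon)}{TP}\Big)^{k/2}e^{-T\Delta/2},
$$

which tends to zero for small $\epsilon$. Some lattice performs at least as well as the average. ∎

### B. The Effective Channel

For an $n\times n$ matrix $D\succeq0$ put

$$
f_k(D)=\inf_{\tau>0}\big[\log\det(I+\tau D)-k\log\tau\big].
$$

Asymptotics of the following kind are familiar from free probability [19]. We need a version that is uniform in $D$.

**Lemma 4.** *Let $\operatorname{rank}D\ge k$, and let $\Gamma$ be an $n\times k$ matrix of independent $\mathcal N(0,1)$ entries. Then*

$$
\big|\log\det(\Gamma^\top D\Gamma)-\log k!-f_k(D)\big|\le\sqrt n
$$

*with probability tending to one as $n\to\infty$, uniformly in $D$ and $k$.*

*Proof.* See Appendix C. ∎

### C. Achieving the Capacity in Fast Fading

**Theorem 4.** *For every $P>0$, $C_{\rm fast}(P)$ is given by (1).*

*Proof.* By Theorem 2 only achievability remains. We have $\psi_{(1-\epsilon)Q}\ge\psi_Q+M\log(1-\epsilon)$, and $\psi_Q(t)$ is continuous on $\{0\preceq Q\prec I\}$. Hence the supremum defining $\Psi$ may be restricted to $0\prec Q\prec I$. For such $Q$, put $\Omega_Q=Q(I-Q)^{-1}$. Then

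$$
\psi_Q(e^u)=\mathbb E\log\det\big(I+e^u\Omega_Q^{1/2}H^\top H\Omega_Q^{1/2}\big)-\log\det(I+\Omega_Q). \tag{8}
$$

This function of $u$ is differentiable and strictly convex, with derivative in $(0,M)$. The function $\phi_Q(u)=Pe^{-1-u}+\psi_Q(e^u)$ is convex and tends to infinity at both ends.

Fix $c<\inf_u\sup_Q\phi_Q(u)$. We show that the rate $c/2$ is achievable. The compact intervals $\{\phi_Q\le c\}$ have empty intersection, so two of them are disjoint, say those of $Q_1$ and $Q_2$. Let $u_0$ minimize $\max(\phi_{Q_1},\phi_{Q_2})$. Then for some $\lambda\in[0,1]$ the function $\phi=\lambda\phi_{Q_1}+(1-\lambda)\phi_{Q_2}$ satisfies $\phi(u_0)>c$ and $\phi'(u_0)=0$. Put

$$
\psi(u)=\phi(u)-Pe^{-1-u},\qquad\kappa=\psi'(u_0)=Pe^{-1-u_0}\in(0,M).
$$

Let $\Omega$ be block diagonal, with $\lfloor\lambda T\rfloor$ blocks equal to $\Omega_{Q_1}$ and the rest equal to $\Omega_{Q_2}$. Let $k=\lfloor\kappa T\rfloor$, and let $E$ be the column space of $\Omega^{1/2}\Gamma$. With $D=\Omega^{1/2}H_{\rm ex}^\top H_{\rm ex}\Omega^{1/2}$ we have

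$$
\det(V^\top H_{\rm ex}^\top H_{\rm ex}V)=\frac{\det(\Gamma^\top D\Gamma)}{\det(\Gamma^\top\Omega\Gamma)}. \tag{9}
$$

By (8) and the law of large numbers, for each $u$,

$$
\frac1T\big[\log\det(I+e^uD)-\log\det(I+\Omega)-ku\big]\to\psi(u)-\kappa u
$$

in probability. These functions are convex, and the limit has a unique minimum at $u_0$. Hence their infima converge in probability to $\psi(u_0)-\kappa u_0$. In particular $f_k(D)$ is finite with probability tending to one, which forces $\operatorname{rank}D\ge k$.

Apply Lemma 4 to both determinants in (9), and use $f_k(\Omega)\le\log\det(I+\Omega)$. The hypothesis of Lemma 3 then holds for every $\Delta<\psi(u_0)-\kappa u_0$, with probability taken over $\Gamma$ and the fading. By averaging, it holds for some fixed sequence of matrices $\Gamma$. Since $P/\kappa=e^{1+u_0}$, every rate below

$$
\tfrac12\big[\psi(u_0)-\kappa u_0+\kappa(1+u_0)\big]=\tfrac12\phi(u_0)
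$$

is achievable, and $\phi(u_0)>c$. ∎

**Corollary 1.** *For the complex channel with one transmit antenna, power $\rho$ and gain $g=\|h\|^2$,*

$$
C_{\rm fast}=\max_{0\le\theta\le1}\Big\{\theta+\mathbb E\log\Big(1-\theta+\frac{\rho g}e\Big)\Big\}. \tag{10}
$$

*Proof.* Here $H^\top H=gI_2$ and $P=2\rho$. So (1) equals $\inf_t\max_\theta L(\theta,t)$, where

$$
L(\theta,t)=\frac{\rho}{et}+\mathbb E\log(1-\theta+\theta tg)
$$

is concave in $\theta$ and convex in $\log t$. Let $\theta^*$ attain the maximum in (10), and put $Y=1-\theta^*+\rho g/e$. Then $\theta^*>0$, and $\mathbb E[1/Y]\le1$ with equality if $\theta^*<1$. At $\theta=\theta^*$ and $t^*=\rho/(e\theta^*)$,

$$
\frac{\partial L}{\partial\theta}=\frac{1-\mathbb E[1/Y]}{\theta^*},\qquad
\frac{\partial L}{\partial\log t}=(1-\theta^*)\big(1-\mathbb E[1/Y]\big)=0 .
$$

Hence $(\theta^*,t^*)$ is a saddle point, and its value is (10). ∎

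As an example, take the single-antenna Rayleigh channel at $\rho=1$. The Shannon capacity is $0.596$ nats. Formula (10) gives $0.319$ nats, with $\theta^*=0.281$ complex dimensions per channel use. Using a full-dimensional random lattice during a fraction of the time gives only $0.207$ nats. The orientation of the subspace therefore matters as well as its dimension.

### D. Achieving the Bound in Slow Fading

**Theorem 5.** *If a normalized set $\mathcal H$ has an approximate design, then*

$$
C_{\rm slow}(P)=\frac N2\log\frac PN\qquad\text{for all }P\ge eN.
$$

*Proof.* Fix $0<\epsilon<1$. Intersect the spectral subspace on which $U^\top U\preceq(1+\epsilon)I$ with those on which $G_j^\top G_j\succeq(1-\epsilon)I$. By (4), the intersection $E_0$ has dimension $NT-o(T)$. On $E=UE_0$, every state satisfies

$$
\|H_{\rm ex}x\|^2\ge\frac{1-\epsilon}{1+\epsilon}\|x\|^2 .
$$

Apply Lemma 3 with $\kappa=N$ and let $\epsilon\to0$. Theorem 3 gives the matching upper bound. ∎

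## V. Uncomputability of the Capacity in Slow Fading

By Theorems 3 and 5, the capacity reveals whether an approximate design exists. In this section we show that the latter question is undecidable.

### A. Nonlocal Games

In a nonlocal game, two players receive questions $x,y$ drawn from a given distribution on a finite set, and return answers $a,b$ from a finite set. Call the pair $(xa,yb)$ *forbidden* if the questions $(x,y)$ have positive probability and the answers $(a,b)$ lose. We use the following result, in the form with perfect synchronous strategies.

**Theorem 6** ([12]; see also [13]). *There is an algorithm that assigns a game to every Turing machine, with the following properties.*

1. *If the machine halts, there are orthogonal projections $B_{xa}$ on some $\mathbb C^d$ such that $\sum_aB_{xa}=I$ for all $x$, and $B_{xa}B_{yb}=0$ for all forbidden pairs.*
2. *If it does not halt, every finite-dimensional entangled strategy loses with probability at least $1/2$.*

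Introduce a variable $B_z$ for each question-answer pair and for each forbidden pair. Consider the linear system

$$
\sum_aB_{xa}=I\quad\text{for all }x,\qquad B_{xa}+B_{yb}=B_z\quad\text{for each forbidden }z=(xa,yb). \tag{11}
$$

If the machine halts, (11) has a solution in orthogonal projections. These may be taken real, by identifying $\mathbb C^d$ with $\mathbb R^{2d}$. Substituting $B_z=(I-A_z)/2$ turns (11) into a homogeneous rational linear system in $I$ and the $A_z$.

### B. The Channel

Take real parameters $r,r'$, and two further parameters $u_z,v_z$ for each variable. Require the $u_z$ to satisfy the system just obtained, with $u_z$ in place of $A_z$ and $r$ in place of $I$.

Form a list of pairs. The first pair is $(r,r')$. Each variable $z$ contributes four more:

$$
(u_z,\ r'),\quad(r,\ v_z),\quad\big(\tfrac35u_z+\tfrac45v_z,\ \tfrac45r-\tfrac35r'\big),\quad\big(\tfrac35u_z+\tfrac45r',\ \tfrac45r-\tfrac35v_z\big). \tag{12}
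$$

Repeat the first pair until the length $J$ of the list is a perfect square.

As the parameters vary, the list ranges over a rational subspace $\mathcal V\subset\mathbb R^{2J}$. Let $\mathcal P$ be the orthogonal projection onto $\mathcal V$, which is a rational matrix. Let $H^{(j)}$ be $\sqrt J$ times the $j$-th pair of rows of $\mathcal P$. Thus $N=2$ and $M=2J$, and all the entries are rational. The set $\mathcal H$ is normalized, because

$$
\frac1J\sum_jH^{(j)\top}H^{(j)}=\mathcal P\preceq I.
$$

### C. The Reduction

**Theorem 7.** *For the set $\mathcal H$ constructed from a Turing machine, the following hold.*

1. *If the machine halts, then $C_{\rm slow}(P)=\log(P/2)$ for all $P\ge2e$.*
2. *If it does not halt, there is $\delta>0$ such that $C_{\rm slow}(P)\le\log(P/2)-\delta$ for all $P\ge4e$.*

*Proof.* Suppose that the machine halts. Take a solution of (11) in real $T\times T$ projections, so that the $A_z$ are symmetric and orthogonal. Replace the parameters by the $T\times2T$ matrices

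$$
r=(I\ \ 0),\qquad r'=(0\ \ I),\qquad u_z=(A_z\ \ 0),\qquad v_z=(0\ \ A_z).
$$

The $j$-th pair of the list becomes a $2T\times2T$ matrix $G_j$ with two block rows. The first pair gives $I$, and the pairs (12) give

$$
\begin{pmatrix}A_z&0\\0&I\end{pmatrix},\quad
\begin{pmatrix}I&0\\0&A_z\end{pmatrix},\quad
\frac15\begin{pmatrix}3A_z&4A_z\\4I&-3I\end{pmatrix},\quad
\frac15\begin{pmatrix}3A_z&4I\\4I&-3A_z\end{pmatrix}.
$$

All of these are orthogonal. Stack the $G_j$ and divide by $\sqrt J$ to obtain $U$. Then $U^\top U=I$. The columns of $U$ lie in $\mathcal V\otimes\mathbb R^T$, so $(H^{(j)}\otimes I_T)U=G_j$. Hence $U$ is an exact design, and Theorem 5 gives the first claim.

Now suppose that the machine does not halt. By Theorem 3 it suffices to exclude an approximate design, so assume that $U$ is one. Replacing $U$ by $UG_1^\top$, we may assume $G_1\approx I$.

The stack of the $G_j$ equals $\sqrt J(\mathcal P\otimes I_T)U$, whose columns lie in $\mathcal V\otimes\mathbb R^T$. So the block rows of the $G_j$ follow the pattern of the list exactly, for some $T\times2T$ matrices $r,r',u_z,v_z$ that satisfy the linear system. Here $r\approx(I\ \ 0)$ and $r'\approx(0\ \ I)$.

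Let $A_z$ be the left block of $u_z$, and let $A_z'$ be the right block of $v_z$. We apply $G_jG_j^\top\approx I$ to the four pairs in (12).

- The first gives $u_z\approx(A_z\ \ 0)$ and $A_zA_z^\top\approx I$.
- The second gives $v_z\approx(0\ \ A_z')$.
- The off-diagonal block for the third gives $A_z\approx A_z'$.
- The off-diagonal block for the fourth gives $A_z\approx A_z'^{\top}$.

Hence $B_z=(I-A_z)/2$ satisfies $B_z\approx B_z^\top\approx B_z^2$, and (11) holds with $\approx$ in place of equality. For a forbidden pair, squaring $B_{xa}+B_{yb}\approx B_z$ gives $B_{xa}B_{yb}+B_{yb}B_{xa}\approx0$. Therefore

$$
\operatorname{tr}B_{xa}B_{yb}=o(T). \tag{13}
$$

It remains to turn these matrices into measurements. Put

$$
S_x=\sum_aB_{xa}^\top B_{xa}\approx I,\qquad W_x=\max(S_x,1)^{-1/2}\approx I,
$$

where the function is applied to the eigenvalues. Put $\hat B_{xa}=W_xB_{xa}^\top B_{xa}W_x$. Add the positive semidefinite remainder $I-W_xS_xW_x\approx0$ to the matrix of one answer. The resulting matrices are real and positive semidefinite, they sum to $I$ over $a$, and $\hat B_{xa}\approx B_{xa}$.

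Let the players apply these measurements to a maximally entangled state of local dimension $T$. They answer $(a,b)$ to $(x,y)$ with probability $\frac1T\operatorname{tr}\hat B_{xa}\hat B_{yb}$. By (13) their losing probability tends to zero. This contradicts Theorem 6. ∎

**Corollary 2.** *Consider slow fading channels given by finitely many rational matrices with two rows.*

1. *Fix a rational $P\ge11$. No algorithm approximates $C_{\rm slow}(P)$ to a requested accuracy for all such channels. No algorithm even produces a sequence of upper bounds that converges to it.*
2. *It is undecidable whether the gap between $C_{\rm slow}(P)$ and the Shannon capacity tends to zero as $P\to\infty$.*

*Proof.* An approximation algorithm would produce converging upper bounds. Given such bounds for the channel of Theorem 7, compute them while running the machine. Exactly one of two things eventually happens: the machine halts, or a bound is verified to be below $\log(P/2)$. This would decide the halting problem.

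For the second claim, recall from [20] that the Shannon capacity is

$$
\max_{\omega\succeq0,\ \operatorname{tr}\omega=1}\ \min_j\ \tfrac12\log\det\big(I+PH^{(j)}\omega H^{(j)\top}\big).
$$

For the channel of Theorem 7, normalization and concavity bound it by $\log(1+P/2)$. It equals this value if some admissible $\omega$ satisfies $H^{(j)}\omega H^{(j)\top}=I/2$ for all $j$. The existence of such an $\omega$ is a semialgebraic condition, and is therefore decidable.

If the machine halts, such an $\omega$ exists: take the partial trace of $UU^\top/(2T)$ over time, where $U$ is the exact design. So if the condition fails, the machine does not halt. If it holds, Theorem 7 shows that the gap vanishes exactly when the machine halts. ∎

A complex channel with real entries is the same real channel used twice as often. Hence Corollary 2 also holds for complex channels with two receive antennas.

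## VI. Discussion

### A. Dimension Reduction Versus MMSE Estimation

Theorems 3 and 5 say when dimension reduction replaces MMSE estimation up to a vanishing gap. For one complex receive antenna and two transmit antennas with $\|h\|^2=2$, the Alamouti scheme [21] is an exact design. With three transmit antennas there may be no approximate design.

To see this, let the states be $\sqrt3$ times the complex row vectors

$$
e_a,\qquad(e_a\pm e_b)/\sqrt2,\qquad(e_a\pm ie_b)/\sqrt2,\qquad a<b,
$$

with $a,b\in\{1,2,3\}$. This set is normalized, and its Shannon capacity is $\log(1+P/2)$.

Suppose that there is an approximate design. Let $G_a$ correspond to the state $\sqrt3e_a$, with $G_1\approx I$, and let $\mathcal J$ represent multiplication by $i$. All of the following statements are meant up to $\approx$. For $a\ne b$, the matrices $G_a^\top G_b$ and $G_a^\top\mathcal JG_b$ are antisymmetric. So $G_2$, $G_3$ and $\mathcal J$ are antisymmetric and anticommute in pairs. Then $G_2^\top\mathcal JG_3\approx\mathcal JG_2G_3$ is symmetric. It is also antisymmetric and orthogonal, which is impossible.

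On this channel every lattice code with regular decoding therefore loses a fixed amount of rate at high SNR.

### B. The Role of the Second Receive Antenna

Two is the smallest number of real receive antennas for which Theorem 7 can hold. Let $N=1$, and put $g=\max_\omega\min_jH^{(j)}\omega H^{(j)\top}$, with $\omega$ as above.

By the minimax theorem, some weighted average of the $H^{(j)\top}H^{(j)}$ is at most $gI$. Averaging (6) with these weights, after rescaling the channel, gives $C_{\rm slow}(P)\le\frac12\log(gP)$ for $gP\ge e$.

Conversely, real orthogonal designs of rate one exist for every $M$ [22]. Precoding such a design by $\omega^{1/2}$ and applying Lemma 3 attains the bound. In this range the capacity is thus given by a semidefinite program.

### C. What Remains Open

The channels of Section V have finitely supported fading laws, and their number of transmit antennas grows with the machine. The result excludes a general method, but a particular channel may still have an explicit capacity. We have not determined the outage capacity of regular lattice decoding for quasi-static i.i.d. Rayleigh fading. We also do not know whether the capacity is computable for one complex receive antenna.

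## VII. Summary

This work treats the capacity of regular lattice decoding over MIMO fading channels. For fast fading it is given by the single-letter formula (1), and random lattices in random subspaces attain it. For slow fading, attaining the natural upper bound is equivalent to the existence of an approximate design. That question is undecidable, and the capacity is not computable.

## Appendix A: Proof of Lemma 1

Suppose that $G$ is not injective on the span of $\Lambda$. By Minkowski's theorem there are nonzero $x\in\Lambda$ with $\|Gx\|$ arbitrarily small. Success requires $|\langle w,Gx\rangle|<\|Gx\|^2/2$, so $P_c(G)=0$.

We may therefore regard $L=G\Lambda$ as a full-rank lattice in $\mathbb R^k$, with $k\le n$. Let $\gamma_t$ be the density of $\mathcal N(0,tI_k)$. Put $p_t(y)=\sum_{x\in L}\gamma_t(y+x)$ and $\mathbb T=\mathbb R^k/L$.

*Step 1: a variance bound.* Let $Y$ have density $e^{-\Phi}$, where $\nabla^2\Phi\succeq\alpha I$ and $\alpha>0$. Let $g$ be bounded and smooth, with $\mathbb Eg(Y)=0$. Let $Z_\tau=\tau Y+\beta_\tau$, where $\beta$ is an independent Brownian motion. Then

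$$
\mathbb E\big(\mathbb E[g(Y)\mid Z_\tau]\big)^2\le\frac\tau{\alpha+\tau}\,\mathbb Eg(Y)^2. \tag{14}
$$

This is known [23], and we recall the argument. By the Brascamp–Lieb inequality [24], the conditional covariance of $Y$ given $Z_\tau$ is at most $I/(\alpha+\tau)$. Put $v(\tau)=\mathbb E\operatorname{Var}(g(Y)\mid Z_\tau)$. The filtering equation and the Cauchy–Schwarz inequality give

$$
v'(\tau)=-\mathbb E\big\|\operatorname{Cov}(g(Y),Y\mid Z_\tau)\big\|^2\ge-\frac{v(\tau)}{\alpha+\tau}.
$$

Hence $v(\tau)\ge\alpha v(0)/(\alpha+\tau)$, which is (14).

*Step 2: an entropy bound.* For $1<\alpha\le2$, let $\mu$ be the probability measure on $\mathbb R^k$ with density proportional to $\gamma_tp_t^{\alpha-1}$. Put $K=\mathbb E_\mu\|\nabla\log p_t\|^2$. We claim that

$$
D(\mu\|\gamma_t)\le\frac t2(\alpha\log\alpha-\alpha+1)K. \tag{15}
$$

By scaling assume $t=1$, and put $\ell=\log p_1$. The function $\ell(y)+\|y\|^2/2$ is the logarithm of a sum of exponentials of affine functions. So it is convex, and $\nabla^2\ell\succeq-I$. Write

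$$
\gamma_1(y)p_1(y)^{\alpha-1}=\sum_{x\in L}\gamma_1(y)\gamma_1(y-x)p_1(y)^{\alpha-2}.
$$

This expresses $\mu$ as a mixture indexed by $x$. Each component has a potential whose Hessian is at least $2I-(2-\alpha)I=\alpha I$. Each component is also invariant under $y\mapsto x-y$, and this map changes the sign of $\nabla\ell$. Hence $\nabla\ell$ has mean zero under every component.

Let $Y\sim\mu$ and $Y_u=uY+\sqrt{u(1-u)}\,W$, with $W\sim\gamma_1$ independent of $Y$. Föllmer's representation of the relative entropy [25] states that

$$
D(\mu\|\gamma_1)=\frac12\int_0^1\mathbb E\Big\|\mathbb E\Big[\nabla\log\frac{d\mu}{d\gamma_1}(Y)\,\Big|\,Y_u\Big]\Big\|^2du .
$$

Here $\nabla\log(d\mu/d\gamma_1)=(\alpha-1)\nabla\ell$. Conditioning also on the mixture index can only increase the integrand. Apply (14) to each coordinate within each component, with $\tau=u/(1-u)$. This gives

$$
D(\mu\|\gamma_1)\le\frac{(\alpha-1)^2K}2\int_0^1\frac{u\,du}{\alpha-(\alpha-1)u}=\frac12(\alpha\log\alpha-\alpha+1)K,
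$$

which proves (15).

*Step 3: interpolation.* Put $F(\alpha,t)=\frac1{\alpha-1}\log\int_{\mathbb T}p_t^\alpha$. Direct differentiation and the heat equation give

$$
\partial_\alpha F=\frac{D(\mu\|\gamma_t)}{(\alpha-1)^2},\qquad\partial_tF=-\frac{\alpha K}2 .
$$

The path $t(\alpha)=e\,\alpha^{-1/(\alpha-1)}$ runs from $t(1^+)=1$ to $t(2)=e/2$, and satisfies

$$
\frac{t'}t=\frac{\alpha\log\alpha-\alpha+1}{\alpha(\alpha-1)^2}.
$$

By (15), $F$ does not increase along this path. Since $\int_{\mathbb T}p_{e/2}^2=p_e(0)$, we obtain

$$
\log p_e(0)\le\int_{\mathbb T}p_1\log p_1=\mathbb E\log p_1(W).
$$

Put $Z=p_1/\gamma_1$. Adding $\frac k2\log(2\pi e)=-\mathbb E\log\gamma_1(W)$ to both sides gives

$$
\log\sum_{x\in L}e^{-\|x\|^2/(2e)}\le\mathbb E\log Z(W). \tag{16}
$$

*Step 4: the success probability.* We have $\nabla\log Z(W)=W-\mathbb E[W\mid W\bmod L]$. The Gaussian Poincaré inequality therefore gives $\operatorname{Var}\log Z(W)\le k$.

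Let $\mathcal R$ be the Voronoi region of the origin, and put $p=P_c(G)=\Pr(W\in\mathcal R)$. Since $\gamma_1=p_1/Z$ and $\int_{\mathcal R}p_1=1$,

$$
\Pr\big(W\in\mathcal R,\ Z(W)>2/p\big)\le p/2.
$$

So $\log Z(W)\le\log(2/p)$ with probability at least $p/2$. Chebyshev's inequality now gives $\mathbb E\log Z(W)\le\log(2/p)+\sqrt{2k/p}$. Together with (16), this proves the lemma. ∎

## Appendix B: Proof of Lemma 2

Let $X_1,X_2,\dots$ be independent samples from the given distribution. Put $f(x)=e^{-x^\top(A'-A)x/2}$, so that $\mathbb Ef(X_1)=\Theta(A')/\Theta(A)$.

The pair $(X_1+X_2,X_1-X_2)$ ranges over all pairs of lattice points that are congruent modulo $2\Lambda$, and its weight is a product of two identical factors. As in [16], the vectors $U_\pm=(X_1\pm X_2)/\sqrt2$ are therefore conditionally i.i.d. given the class $c$ of $X_1+X_2$ modulo $2\Lambda$. Since $f(X_1)f(X_2)=f(U_+)f(U_-)$,

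$$
\big(\mathbb Ef(X_1)\big)^2=\mathbb E\big(\mathbb E[f(U_+)\mid c]\big)^2\ge\big(\mathbb Ef(U_+)\big)^2 .
$$

Now $f(U_+)$ is the exponential of a quadratic form in $(X_1,X_2)$, which has a distribution of the same type on $\Lambda\oplus\Lambda$. The argument can thus be iterated, and gives

$$
\mathbb Ef(X_1)\ge\mathbb Ef\big(2^{-m/2}(X_1+\dots+X_{2^m})\big)\qquad\text{for all }m.
$$

The function $f$ is continuous and nonnegative. By the central limit theorem and Fatou's lemma, $\mathbb Ef(X_1)\ge\mathbb Ef(X)$ with $X\sim\mathcal N(0,\Sigma)$.

The last expectation is finite only if $I+\Sigma^{1/2}(A'-A)\Sigma^{1/2}\succ0$. In that case it equals the determinant of this matrix raised to the power $-1/2$. This proves the inequality. Taking $A'=\epsilon A$ and letting $\epsilon\to0$ gives $\Sigma\preceq A^{-1}$. ∎

## Appendix C: Proof of Lemma 4

By rotation invariance take $D=\mathrm{diag}(d_1,\dots,d_n)$. Let $\sigma_j$ be the $j$-th elementary symmetric polynomial of the $d_i$. By the Cauchy–Binet formula,

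$$
\det(\Gamma^\top D\Gamma)=\sum_{|S|=k}d_S\,(\det\Gamma_S)^2,\qquad d_S=\prod_{i\in S}d_i,
$$

where $\Gamma_S$ consists of the rows in $S$. The mean of this sum is $k!\,\sigma_k$. Since $\det(I+\tau D)=\sum_j\tau^j\sigma_j$, we have $\log\sigma_k\le f_k(D)$. Markov's inequality gives the upper bound.

By Jensen's inequality,

$$
\log\det(\Gamma^\top D\Gamma)\ge\log\sigma_k+\sum_S\frac{d_S}{\sigma_k}\log(\det\Gamma_S)^2 .
$$

Each $(\det\Gamma_S)^2$ is distributed as a product of independent variables $\chi^2_1,\dots,\chi^2_k$. Its logarithm has mean $\log k!-O(\log n)$ and variance $O(\log n)$. A convex combination of these logarithms has the same mean and no larger variance.

Finally, the sequence $\sigma_j$ is log-concave by Newton's inequalities. For $\tau=\sigma_{k-1}/\sigma_k$, the term $\tau^k\sigma_k$ is therefore the largest of the $n+1$ terms of $\det(I+\tau D)$. Hence $\log\sigma_k\ge f_k(D)-\log(n+1)$. Chebyshev's inequality gives the lower bound. ∎

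## References

[1] Y. Yona and M. Feder, "Fundamental limits of infinite constellations in MIMO fading channels," arXiv:1102.2935.

[2] R. de Buda, "The upper error bound of a new near-optimal code," *IEEE Trans. Inf. Theory*, 1975.

[3] H.-A. Loeliger, "Averaging bounds for lattices and linear codes," *IEEE Trans. Inf. Theory*, 1997.

[4] U. Erez and R. Zamir, "Achieving ½ log(1+SNR) on the AWGN channel with lattice encoding and decoding," *IEEE Trans. Inf. Theory*, 2004.

[5] L. Zheng and D. Tse, "Diversity and multiplexing: A fundamental tradeoff in multiple-antenna channels," *IEEE Trans. Inf. Theory*, 2003.

[6] H. El Gamal, G. Caire and M. O. Damen, "Lattice coding and decoding achieve the optimal diversity-multiplexing tradeoff of MIMO channels," *IEEE Trans. Inf. Theory*, 2004.

[7] M. Taherzadeh and A. K. Khandani, "On the limitations of the naive lattice decoding," arXiv:0709.0035.

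[8] L. Luzzi and R. Vehkalahti, "Almost universal codes achieving ergodic MIMO capacity within a constant gap," arXiv:1507.07395.

[9] A. Hindy and A. Nosratinia, "Lattice coding and decoding for multiple-antenna ergodic fading channels," arXiv:1702.08099.

[10] G. Poltyrev, "On coding without restrictions for the AWGN channel," *IEEE Trans. Inf. Theory*, 1994.

[11] E. Telatar, "Capacity of multi-antenna Gaussian channels," *Eur. Trans. Telecommun.*, 1999.

[12] Z. Ji, A. Natarajan, T. Vidick, J. Wright and H. Yuen, "MIP\*=RE," arXiv:2001.04383.

[13] L. Bowen, M. Chapman and T. Vidick, "The Aldous–Lyons conjecture II: Undecidability," arXiv:2501.00173.

[14] D. Elkouss and D. Pérez-García, "Memory effects can make the transmission capability of a communication channel uncomputable," *Nature Communications*, 2018.

[15] C. T. Li, "Undecidability of network coding, conditional information inequalities, and conditional independence implication," *IEEE Trans. Inf. Theory*, 2023.

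[16] O. Regev and N. Stephens-Davidowitz, "An inequality for Gaussians on lattices," arXiv:1502.04796.

[17] A. Samorodnitsky, "An upper bound on $\ell_q$ norms of noisy functions," *IEEE Trans. Inf. Theory*, 2020.

[18] C. L. Siegel, "A mean value theorem in geometry of numbers," *Ann. of Math.*, 1945.

[19] A. Tulino and S. Verdú, *Random Matrix Theory and Wireless Communications*, Now Publishers, 2004.

[20] W. L. Root and P. P. Varaiya, "Capacity of classes of Gaussian channels," *SIAM J. Appl. Math.*, 1968.

[21] S. Alamouti, "A simple transmit diversity technique for wireless communications," *IEEE J. Sel. Areas Commun.*, 1998.

[22] V. Tarokh, H. Jafarkhani and A. R. Calderbank, "Space-time block codes from orthogonal designs," *IEEE Trans. Inf. Theory*, 1999.

[23] B. Klartag and O. Ordentlich, "The strong data processing inequality under the heat flow," *IEEE Trans. Inf. Theory*, 2025.

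[24] H. J. Brascamp and E. H. Lieb, "On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems," *J. Funct. Anal.*, 1976.

[25] J. Lehec, "Representation formula for the entropy and functional inequalities," *Ann. Inst. H. Poincaré Probab. Statist.*, 2013.
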